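\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\f}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Large $H$-Intersecting Families from Ramsey's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family $\f$ of graphs on $n$ labeled vertices is \emph{$H$-intersecting} if every two of its members have a copy of $H$ in common. Disproving a conjecture of Ellis, Filmus and Friedgut, Keller and Lifshitz showed that for every graph $H$ and every $p>1/2$, some $H$-intersecting family contains the random graph $G(n,p)$ with probability at least $1-e^{-n^2/C}$, where $C=C(p,H)$. Their family is built recursively, with Chernoff bounds and a union bound at each level.

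We give a simpler proof. The family is defined in one step, by a majority rule. It is $H$-intersecting by Ramsey's theorem, and its measure is estimated by a single union bound.
\end{abstract}

\section{Introduction}

Let $\G_n$ be the set of graphs with vertex set $[n]=\{1,\ldots,n\}$. We identify a graph with its set of edges, and for $\f\subset\G_n$ we write $\mu_p(\f)=\Pr[G(n,p)\in\f]$.

A family of sets is \emph{intersecting} if no two of its members are disjoint. The study of such families goes back to Erd\H{o}s, Ko and Rado~\cite{EKR}. Under the $p$-biased measure, their behavior depends on which side of $1/2$ the bias lies. For $p\le 1/2$, an intersecting family has measure at most $p$, by a theorem of Ahlswede and Katona~\cite{AK}. For $p>1/2$, the sets containing a majority of a large ground set form an intersecting family of measure close to $1$.

\medskip

For graphs, one can ask that the intersection contain a prescribed structure. A family $\f\subset\G_n$ is \emph{$H$-intersecting} if $G_1\cap G_2$ contains a copy of $H$ for all $G_1,G_2\in\f$. Simonovits and S\'os conjectured in 1976 that a triangle-intersecting family contains at most an eighth of all graphs. Chung, Graham, Frankl and Shearer~\cite{CGFS} obtained a quarter, and the conjecture was settled in~\cite{EFF} in the following biased form.

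\begin{theorem}[Ellis, Filmus and Friedgut, 2012]
If $p\le 1/2$, then every triangle-intersecting $\f\subset\G_n$ satisfies $\mu_p(\f)\le p^3$.
\end{theorem}

At $p=1/2$, the analogous bound $2^{-\binom t2}$ for $K_t$-intersecting families was proved by Berger and Zhao~\cite{BZ} for $t=4$, and recently by Fang and Huang~\cite{FH} for all large $t$. Ellis, Filmus and Friedgut expected such bounds to persist beyond $p=1/2$.

\begin{conjecture}[\cite{EFF}]\label{Conj}
If $H$ is not $r$-colorable and $p\le 1-\frac1{2r}$, then every $H$-intersecting $\f\subset\G_n$ satisfies $\mu_p(\f)\le p^{\binom{r+1}2}$.
\end{conjecture}

Keller and Lifshitz~\cite{KL} showed that this fails as soon as $p$ exceeds $1/2$. The purpose of this note is to give a simpler proof of their result.

\begin{proposition}[Keller and Lifshitz]\label{Main}
Let $H$ be a graph and let $p>1/2$. There is a constant $C=C(p,H)>0$ such that for every $n\ge |V(H)|$, some $H$-intersecting family $\f\subset\G_n$ has $\mu_p(\f)\ge 1-e^{-n^2/C}$.
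\end{proposition}

The condition $n\ge|V(H)|$ is implicit in~\cite{KL}; without it, only the empty family is $H$-intersecting.

\medskip

The idea of our proof is to rule out independent sets in $G_1\cap G_2$, and let Ramsey's theorem supply the clique. On $k^t$ vertices, consider the graphs in which \emph{every $k$-set spans more than half of its possible edges}. Two such graphs share an edge in every $k$-set, so their intersection contains $K_t$. There are at most $k^{tk}$ sets, and each violates the rule with probability $e^{-\Omega(k^2)}$, so the measure of this family tends to $1$ as $k\to\infty$. This already refutes Conjecture~\ref{Conj}. To get the exponent $n^2$, we keep $k$ fixed and take the majority over many edge-disjoint $k$-cliques at once.

The proof in~\cite{KL}, which is the only earlier one we know, constructs a family for every clique size and every number of vertices. A graph belongs to the family for $K_{t+1}$ if its density exceeds $1/2$ by a fixed margin and all its large induced subgraphs belong to the families for $K_t$. The margin yields a vertex of linear degree in $G_1\cap G_2$, and the probability estimate is carried through the recursion. Our proof needs no recursive family, density margin or general concentration inequality: it uses only that two majorities meet. Its one induction is the textbook proof of the Ramsey bound, which concerns a single graph and involves no probability.

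The ingredients are classical. The Ramsey bound is due to Erd\H{o}s and Szekeres~\cite{ES}, the union bound over $k$-sets is the one in Erd\H{o}s's lower bound for Ramsey numbers~\cite{E47}, and the lines of a grid are a standard source of edge-disjoint cliques. A majority vote over all pairs is the case $H=K_2$ in~\cite{KL}. Handling all $K_t$-free graphs through a short list of sets of non-edges is in the spirit of the container method~\cite{BMS,ST}, though we use no container theorem.

\medskip

\noindent Note that if $H$ has an edge and $p<1$, then Proposition~\ref{Main} is best possible up to the value of $C$, which we do not try to optimize. Indeed, an $H$-intersecting family omits the edgeless graph, which has probability $(1-p)^{\binom n2}$.

\section{Proof of Proposition~\ref{Main}}

Fix $p>1/2$ and put $\rho=2\sqrt{p(1-p)}$, so that $\rho<1$. For a non-empty set $T$ of pairs and $G\sim G(n,p)$, we have
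\begin{equation}\label{Eq:Majority}
\Pr\big[\,|G\cap T|\le |T|/2\,\big]\le\rho^{|T|},
\end{equation}
because this event consists of at most $2^{|T|}$ values of $G\cap T$, each of probability at most $(p(1-p))^{|T|/2}$. We also need the following weak form of the Erd\H{o}s--Szekeres bound~\cite{ES}, whose proof we recall.

\begin{proposition}\label{Ramsey}
For $k,t\ge1$, a graph with at least $k^t$ vertices contains $K_t$ or an independent set of size $k$.
\end{proposition}

\begin{proof}
The case $t=1$ is trivial. If some vertex has at least $k^{t-1}$ neighbors, apply induction on $t$ to its neighborhood. Otherwise, choose an independent set greedily; each step removes at most $k^{t-1}$ vertices, so there are at least $k$ steps.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Main}]
Let $t=|V(H)|$. Fix $k\ge2$ so large that $k^t\rho^{(k-1)/2}\le 1/e$, and put $m=k^t$. We may assume that $n\ge m^2$: the finitely many smaller $n\ge t$ are covered by $\f=\{K_n\}$, which has positive measure, after enlarging $C$.

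Let $q=\lfloor n/m^2\rfloor\ge n/(2m^2)$, and arrange $m^2q$ of the vertices in the grid $\{0,\ldots,m-1\}\times\{0,\ldots,mq-1\}$. This grid contains the $q^2$ \emph{lines}
\[
\{(x,ax+b):0\le x<m\},\qquad a,b\in\{0,\ldots,q-1\}.
\]
Each line has $m$ vertices, and two lines share at most one. Choose a $k$-subset of every line, and call the union of the complete graphs on these subsets a \emph{test}. There are at most $m^{kq^2}$ tests, and each has exactly $\binom k2q^2$ edges. Define
\[
\f=\{G\in\G_n:\ G\text{ contains more than half of the edges of every test}\}.
\]

Let $G_1,G_2\in\f$. If $G_1\cap G_2$ were $K_t$-free, then by Proposition~\ref{Ramsey} it would have an independent $k$-set in every line. These sets give a test in which $G_1$ and $G_2$ have no common edge. This is impossible, as each of them contains more than half of that test. Hence $G_1\cap G_2$ contains $K_t$, and therefore $H$.

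Finally, by~\eqref{Eq:Majority} and a union bound over the tests,
\[
1-\mu_p(\f)\le m^{kq^2}\rho^{\binom k2q^2}
=\big(k^t\rho^{(k-1)/2}\big)^{kq^2}
\le e^{-q^2}\le e^{-n^2/(4m^4)}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} R. Ahlswede and G. O. H. Katona, Contributions to the geometry of Hamming spaces, \emph{Discrete Math.} 17 (1977), 1--22.

\bibitem{BMS} J. Balogh, R. Morris and W. Samotij, Independent sets in hypergraphs, \emph{J. Amer. Math. Soc.} 28 (2015), 669--709.

\bibitem{BZ} A. Berger and Y. Zhao, $K_4$-intersecting families of graphs, arXiv:2103.12671.

\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, Some intersection theorems for ordered sets and graphs, \emph{J. Combin. Theory Ser. A} 43 (1986), 23--37.

\bibitem{EFF} D. Ellis, Y. Filmus and E. Friedgut, Triangle-intersecting families of graphs, \emph{J. Eur. Math. Soc.} 14 (2012), 841--885.

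\bibitem{E47} P. Erd\H{o}s, Some remarks on the theory of graphs, \emph{Bull. Amer. Math. Soc.} 53 (1947), 292--294.

\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford Ser. (2)} 12 (1961), 313--320.

\bibitem{ES} P. Erd\H{o}s and G. Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} 2 (1935), 463--470.

\bibitem{FH} Y. Fang and H. Huang, Extremal $K_t$-intersecting graph families for large $t$, arXiv:2611.27793.

\bibitem{KL} N. Keller and N. Lifshitz, A note on large $H$-intersecting families, \emph{SIAM J. Discrete Math.} 33 (2019); arXiv:1609.01884.

\bibitem{ST} D. Saxton and A. Thomason, Hypergraph containers, \emph{Invent. Math.} 201 (2015), 925--992.

\end{thebibliography}

\end{document}
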